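# The least dimension of a subspace with dense orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst proved that a subspace of $\mathbb R^N$ with dense orbit under a matrix has dimension at least $\lceil N/2\rceil$. We determine the least dimension exactly, for every real matrix $T$. If $T$ is invertible, it equals $N-r(T)$, where $r(T)$ is the rational rank of the arguments of the eigenvalues modulo $\mathbb Q\pi$. This answers both questions in Ernst's paper. We then extend his two main theorems to commuting families, with sharp bounds. There are $p$ commuting matrices under which some proper $n$-dimensional subspace has dense orbit if and only if $n+p>\lceil N/2\rceil$ on $\mathbb R^N$, and if and only if $n+p>N$ on $\mathbb C^N$ (for $n,p\ge1$). For $2\le n\le N-2$ we classify the commuting tuples with a dense orbit in the Grassmannian of $n$-planes.

## 1. Introduction

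Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $V=\mathbb K^N$ with $N\ge2$, and let $\mathbb N=\{0,1,2,\dots\}$. For a tuple $\mathbf T=(T_1,\dots,T_p)$ of commuting operators on $V$ and a set $S\subset V$, put
$$\operatorname{Orb}(\mathbf T,S)=\bigcup_{\alpha\in\mathbb N^p}\mathbf T^\alpha S,\qquad \mathbf T^\alpha=T_1^{\alpha_1}\cdots T_p^{\alpha_p}.$$
A subspace is *supercyclic* if its orbit is dense in $V$. Following Feldman [F1], $\mathbf T$ is *$n$-supercyclic* if it has a supercyclic subspace of dimension $n$. Let $\sigma(\mathbf T)$ be the least such $n$. Then $\mathbf T$ is $n$-supercyclic exactly when $\sigma(\mathbf T)\le n\le N$.

Following Shkarin [S1], $\mathbf T$ is *strongly $n$-supercyclic* if there is a subspace $M$ such that all the $\mathbf T^\alpha M$ have dimension $n$ and form a dense subset of the Grassmannian $\operatorname{Gr}_n(V)$.

### Previously known results

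For a single complex matrix, Bourdon, Feldman and Shapiro [BFS] proved that $\sigma(T)=N$. For a single real matrix, Herzog [H] proved that $\sigma(T)\ge2$ when $N\ge3$. The strongest results I know of are due to Ernst [E]:

* $\sigma(T)\ge\lceil N/2\rceil$, and equality holds for some $T$. This is his main theorem.
* More precisely, $\sigma(T)\ge N-c(T)$, where $c(T)$ counts the conjugate pairs of non-real eigenvalues with algebraic multiplicity.
* A real Jordan block on $\mathbb R^{2k}$, $k\ge2$, has $\sigma\ge k+1$.
* $\sigma(\bigoplus T_j)\ge\sum\sigma(T_j)$ if the spectra of the $T_j$ lie on distinct circles centred at $0$.
* For $N\ge3$ and $1\le n<N$, no real matrix is strongly $n$-supercyclic.

Ernst asked whether the direct sum result has an analogue for blocks of equal modulus. He also asked whether a real Jordan block on $\mathbb R^{2k}$ can be $(2k-2)$-supercyclic, and what its best constant is.

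For tuples, the least number of commuting matrices under which a *vector* has dense orbit is $\lceil N/2\rceil+1$ on $\mathbb R^N$ and $N+1$ on $\mathbb C^N$. See Feldman [F2], Shkarin [S2], Ayadi–Marzougui [AyM] and Abels–Manoussos [AbM]. Orbits of *lines* under commuting tuples were treated by Marzougui [M] and Herzi–Marzougui [HM].

### New results

Let $T$ be an invertible real matrix with complex eigenvalues $|\lambda_j|e^{i\theta_j}$, $1\le j\le N$. Let $\Theta(T)$ be the span of $\theta_1,\dots,\theta_N$ in the $\mathbb Q$-vector space $\mathbb R/\mathbb Q\pi$, and put
$$r(T)=\dim_{\mathbb Q}\Theta(T)=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\{\pi,\theta_1,\dots,\theta_N\}-1 .$$

**Theorem A.** *Let $T$ be an operator on $\mathbb R^N$. If $T$ is singular, then $\sigma(T)=N$. If $T$ is invertible, then*
$$\sigma(T)=N-r(T).$$
*In the invertible case, every semialgebraic set of dimension less than $N-r(T)$ has an orbit whose closure has Lebesgue measure zero.*

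Since $r(T)\le c(T)\le\lfloor N/2\rfloor$, this replaces Ernst's bounds by an equality for every matrix. Corollary 4 derives the answers to his two questions.

**Theorem B.** *Let $p\ge1$ and $1\le n<N$.*

1. *There is an $n$-supercyclic commuting $p$-tuple on $\mathbb R^N$ if and only if $n+p\ge\lceil N/2\rceil+1$.*
2. *There is an $n$-supercyclic commuting $p$-tuple on $\mathbb C^N$ if and only if $n+p\ge N+1$.*

For $p=1$ these are the theorems of Ernst and of Bourdon–Feldman–Shapiro. The case $n=1$ belongs to the work on lines cited above. The new range is $n,p\ge2$.

**Theorem C.** *Let $2\le n\le N-2$. A commuting tuple on $\mathbb K^N$ is strongly $n$-supercyclic if and only if, in some basis,*
$$T_i=\lambda_i\begin{pmatrix}I_n&0\\ B_i&I_{N-n}\end{pmatrix}\qquad(1\le i\le p),$$
*where $\lambda_i\in\mathbb K\setminus\{0\}$ and $B_1,\dots,B_p$ generate a dense additive subsemigroup of $\mathbb K^{(N-n)\times n}$.*

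*For every $1\le n<N$, the least length of a strongly $n$-supercyclic commuting tuple is as follows.*

| | $n\in\{1,N-1\}$ | $2\le n\le N-2$ |
|---|---|---|
| $\mathbb R^N$ | $\lceil N/2\rceil$ | $n(N-n)+1$ |
| $\mathbb C^N$ | $N$ | $2n(N-n)+1$ |

Ernst's second theorem says that the real entries exceed $1$ when $N\ge3$. The column $n\in\{1,N-1\}$ reduces to the case of lines. The classification and the other column are new.

### Sources of the methods

We separate each matrix into a rotational part and a part with positive spectrum, and count the dimension of the limit set of the latter. This decomposition is standard in dynamics on flag manifolds [FPS]. It has been combined with o-minimality in the verification of linear dynamical systems [ACOW, K].

The complex lower bound uses an idea behind Bergman's logarithmic limit sets [B]. Lemma 10 is a matrix form of the classical prolongation computation for Grassmannians. Related uniqueness theorems are known for commutative unipotent actions on flag varieties [FH, D] and for commutative actions on quadrics [BGT].

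The proof of the formula $\sigma(T)=N-r(T)$ is elementary. O-minimality is used only in Section 4.

## 2. Preliminaries

Write $\mathbb T$ for the unit circle. A *null* set is a set of Lebesgue measure zero.

We identify a subspace with its orthogonal projection, so that $\operatorname{Gr}_n(V)$ is a compact real algebraic set. If $W_k\to W$ in $\operatorname{Gr}_n(V)$, then $W$ is exactly the set of limits of convergent sequences $w_k\in W_k$.

**Singular members.** Let $\mathbf T'$ consist of the invertible members of a commuting tuple $\mathbf T$. Then
$$\operatorname{Orb}(\mathbf T,S)\subset\operatorname{Orb}(\mathbf T',S)\cup\bigcup_{T_i\text{ singular}}T_iV. \tag{1}$$
Here the orbit of $S$ under the empty tuple is $S$. The last union in (1) is closed and null. So deleting the singular members preserves density of an orbit. In particular, $\sigma(T)=N$ for a singular matrix $T$.

**Lemma 1.** *Let $T_1,\dots,T_p$ be commuting invertible operators on $V$. One can write $T_i=K_ie^{X_i}$ with $\mathbb K$-linear operators $K_i,X_i$ such that:*

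* *all the $K_i$ and $X_j$ commute;*
* *each $X_i$ has real spectrum;*
* *the $K_i$ are simultaneously diagonalizable over $\mathbb C$, with eigenvalues in $\mathbb T$.*

*The closure $G$ of the group generated by the $K_i$ is a compact Lie group. If $\mathbb K=\mathbb R$, then $\dim G\le\lfloor N/2\rfloor$. If moreover $p=1$, then $\dim G=r(T_1)$.*

*Proof.* Decompose $\mathbb C^N$ into joint generalized eigenspaces $V_\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_p)$. On $V_\lambda$ set
$$K_i=\frac{\lambda_i}{|\lambda_i|}I,\qquad X_i=(\log|\lambda_i|)I+\log(T_i/\lambda_i).$$
The last logarithm is the finite power series in the nilpotent operator $T_i/\lambda_i-I$. These operators have the three listed properties. If the $T_i$ are real, then complex conjugation maps $V_\lambda$ to $V_{\bar\lambda}$ and commutes with $K_i$ and $X_i$. So $K_i$ and $X_i$ are real.

Diagonalizing the $K_i$ identifies $G$ with a closed subgroup of $\mathbb T^N$. In the real case, the diagonal entries belonging to real $\lambda$ are $\pm1$, and the others occur in conjugate pairs. Hence $\dim G\le\lfloor N/2\rfloor$.

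For $p=1$, the group $G$ is topologically generated by $(e^{i\theta_1},\dots,e^{i\theta_N})$. Its annihilator is
$$L=\Big\{m\in\mathbb Z^N:\sum m_j\theta_j\in2\pi\mathbb Z\Big\}.$$
By Kronecker's theorem, $\dim G=N-\operatorname{rank}L$. The space $L\otimes\mathbb Q$ is the kernel of the surjection $\mathbb Q^N\to\Theta(T_1)$, $m\mapsto\sum m_j\theta_j$. Thus $\dim G=r(T_1)$. ∎

We keep this notation, and write $t\cdot X=\sum t_iX_i$ for $t\in\mathbb R^p$.

**Lemma 2.** *Let $\mathbf T$ be a commuting invertible tuple, and let $y\in\overline{\operatorname{Orb}(\mathbf T,S)}$. Then either $y\in\operatorname{Orb}(\mathbf T,\overline S)$, or there are $g\in G$, points $x_k\in S$, and $\alpha^{(k)}\in\mathbb N^p$ with $|\alpha^{(k)}|\to\infty$, such that*
$$e^{\alpha^{(k)}\cdot X}x_k\to g^{-1}y .$$

*Proof.* Write $y=\lim\mathbf T^{\alpha^{(k)}}x_k$ with $x_k\in S$. If $\alpha^{(k)}$ has a constant subsequence, the first alternative holds. Otherwise $|\alpha^{(k)}|\to\infty$. By compactness of $G$, we may assume that $\mathbf K^{\alpha^{(k)}}\to g\in G$, where $\mathbf K=(K_1,\dots,K_p)$. Multiplying by $\mathbf K^{-\alpha^{(k)}}$ gives the second alternative. ∎

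## 3. A single real matrix

We first describe the orbit closure of every subspace.

**Proposition 3.** *Let $T=Ke^X$ be an invertible operator on $V=\mathbb R^N$, and let $M\in\operatorname{Gr}_n(V)$. Then $M_\infty=\lim_{t\to+\infty}e^{tX}M$ exists in $\operatorname{Gr}_n(V)$, and*
$$\overline{\operatorname{Orb}(T,M)}=\operatorname{Orb}(T,M)\cup GM_\infty,\qquad\text{where } GM_\infty=\bigcup_{g\in G}gM_\infty. \tag{2}$$
*The subspace $M$ is supercyclic if and only if $GM_\infty=V$.*

*Proof.* We may assume $0<n<N$. Let $\omega\in\Lambda^nV$ be the wedge product of a basis of $M$. Since $X$ has real spectrum, there is a finite expansion
$$(\Lambda^ne^{tX})\,\omega=\sum_{a\in\mathbb R,\ b\in\mathbb N}e^{at}t^b\,\omega_{a,b}.$$
Take the lexicographically largest $(a,b)$ with $\omega_{a,b}\ne0$. After division by $e^{at}t^b$, the sum converges to $\omega_{a,b}$ as $t\to+\infty$. The Plücker embedding of $\operatorname{Gr}_n(V)$ in projective space has closed image, so $M_\infty$ exists.

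The inclusion $\subset$ in (2) follows from Lemma 2.

For the reverse inclusion, compactness of $G$ gives integers $l_j\to+\infty$ with $K^{l_j}\to I$. The set of subsequential limits of $(K^k)_{k\ge0}$ is closed, and it therefore contains every integer power of $K$. So it equals $G$. Given $g\in G$ and $w\in M_\infty$, choose $k_j\to+\infty$ with $K^{k_j}\to g$, and choose $w_j\in e^{k_jX}M$ with $w_j\to w$. Then $K^{k_j}w_j\in T^{k_j}M$ converges to $gw$. This proves (2).

If $GM_\infty=V$, then $M$ is supercyclic by (2). Conversely, suppose that $M$ is supercyclic. The set $GM_\infty$ is closed because $G$ is compact. By (2), its complement is an open subset of the null set $\operatorname{Orb}(T,M)$, so it is empty. ∎

**Proof that $\sigma(T)=N-r(T)$ for invertible $T$.** Put $r=r(T)$.

*Lower bound.* Suppose $\dim M<N-r$. The manifold $G\times M_\infty$ has dimension $r+\dim M<N$. Its image under the smooth map $(g,w)\mapsto gw$ is therefore null. By (2), the closure of the orbit of $M$ is null.

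*Upper bound.* We may assume $r\ge1$. Number the eigenvalues so that $\pi,\theta_1,\dots,\theta_r$ are linearly independent over $\mathbb Q$. Choose nonzero complex row vectors $\varphi_j$ with $\varphi_jT=\lambda_j\varphi_j$ for $1\le j\le r$.

The $2r$ eigenvalues $\lambda_j,\bar\lambda_j$ are distinct, so the vectors $\varphi_j,\bar\varphi_j$ are linearly independent. Hence so are the $2r$ real vectors $\operatorname{Re}\varphi_j,\operatorname{Im}\varphi_j$. It follows that the real linear map
$$\varphi=(\varphi_1,\dots,\varphi_r):\mathbb R^N\to\mathbb C^r$$
is onto.

Put $M=\varphi^{-1}(\mathbb R^r)$, which has dimension $N-r$. Since $T$ is invertible,
$$T^kM=\varphi^{-1}\big(e^{ik\theta_1}\mathbb R\times\dots\times e^{ik\theta_r}\mathbb R\big).$$
By Kronecker's theorem, the points $(e^{ik\theta_1},\dots,e^{ik\theta_r})$, $k\in\mathbb N$, are dense in $\mathbb T^r$. So the union over $k$ of the products above is dense in $\mathbb C^r$. Its preimage under the open map $\varphi$ is dense in $\mathbb R^N$, and this preimage is $\operatorname{Orb}(T,M)$. ∎

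The assertion of Theorem A about semialgebraic sets is the case $p=1$ of Proposition 7 below.

**Corollary 4.**

1. *A real Jordan block $J$ on $\mathbb R^{2k}$ with eigenvalues $\rho e^{\pm i\theta}$, $\rho>0$, has $\sigma(J)=2k-1$ if $\theta\notin\mathbb Q\pi$, and $\sigma(J)=2k$ otherwise. It is never $(2k-2)$-supercyclic.*
2. *For all real square matrices $S,T$, one has $\sigma(S\oplus T)\ge\sigma(S)+\sigma(T)$. If both are invertible, then*
$$\sigma(S\oplus T)=\sigma(S)+\sigma(T)+\dim_{\mathbb Q}\big(\Theta(S)\cap\Theta(T)\big).$$
3. *Equality $\sigma(T)=\lceil N/2\rceil$ holds exactly when $T$ is invertible and has $\lfloor N/2\rfloor$ eigenvalues whose arguments, together with $\pi$, are linearly independent over $\mathbb Q$.*
4. *$\sigma(T^m)=\sigma(T)$ for every real matrix $T$ and every $m\ge1$.*

*Proof.* The formula for $\sigma$ also holds, trivially, in dimension one. Parts 1 and 3 are immediate from it. For invertible matrices, parts 2 and 4 follow from $\Theta(S\oplus T)=\Theta(S)+\Theta(T)$ and $\Theta(T^m)=\Theta(T)$. In the singular cases, $\sigma(S\oplus T)$ and $\sigma(T^m)$ equal the dimension of the whole space. ∎

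Parts 1 and 2 answer Ernst's questions. Part 4 settles the finite-dimensional real case of the question whether powers of $n$-supercyclic operators are $n$-supercyclic (see [BFS, S1]).

Proposition 3 also shows that the iterates of a proper subspace cannot approximate all pairs of vectors. For $n\ge2$, this strengthens Ernst's theorem on strong $n$-supercyclicity.

**Corollary 5.** *For any operator $T$ on $V=\mathbb R^N$ and any proper subspace $M$, the set $\bigcup_{k\ge0}T^kM\times T^kM$ is not dense in $V\times V$.*

*Proof.* Suppose it is dense. Then $M\oplus M$ is a proper supercyclic subspace for $T\oplus T$, so $T$ is invertible. By Proposition 3 applied to $T\oplus T$, any two vectors of $V$ lie in a common subspace $gM_\infty$ with $g\in G$.

The space $V$ is a sum of $K$-invariant subspaces $P$ of dimension at most two, and these are $G$-invariant. Each such $P$ lies in some $gM_\infty$, so $P=g^{-1}P\subset M_\infty$. Thus $M_\infty=V$, contradicting $\dim M<N$. ∎

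## 4. Lower bounds for commuting tuples

In this section, *definable* means definable with parameters in the real exponential field $(\mathbb R,+,\cdot,<,\exp)$. Semialgebraic sets and the real logarithm are definable. By Wilkie's theorem [W], this structure is o-minimal. We use the following standard consequences [vdD, Chapters 4 and 7], with the convention $\dim\emptyset=-\infty$.

* A definable set $Z$ is a finite union of $C^1$ submanifolds, and $\dim Z$ is the largest of their dimensions.
* The image of a definable set under a definable map is definable, and its dimension is no larger.
* If $Z$ is definable and nonempty, then $\overline Z$ is definable and $\dim(\overline Z\setminus Z)<\dim Z$.

The $X_i$ commute and have real spectrum. So the real and imaginary parts of the entries of $e^{t\cdot X}$ are polynomials in the $t_i$ and in finitely many functions $e^{at_i}$ with $a\in\mathbb R$. Hence $t\mapsto e^{t\cdot X}$ is definable.

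**Lemma 6.** *Let $Z\subset\mathbb R^q\times\mathbb R^m$ be definable. Put*
$$Z_\infty=\{y:\text{ there are }(t_k,y_k)\in Z\text{ with }|t_k|\to\infty\text{ and }y_k\to y\}.$$
*Then $Z_\infty$ is closed and definable, and $\dim Z_\infty\le\dim Z-1$.*

*Proof.* Let $Z'$ be the image of $Z$ under $(t,y)\mapsto(t/(1+|t|),y)$. Let $F=\overline{Z'}\cap(S^{q-1}\times\mathbb R^m)$, where $S^{q-1}$ is the unit sphere. Then $F\subset\overline{Z'}\setminus Z'$, so $\dim F\le\dim Z-1$. Since the sphere is compact, $Z_\infty$ is the projection of $F$ to $\mathbb R^m$, and this projection is closed. ∎

### The real case

**Proposition 7.** *Let $\mathbf T$ be a commuting invertible $p$-tuple on $\mathbb R^N$, with $p\ge1$. Let $S\subset\mathbb R^N$ be definable. If*
$$\dim S+(p-1)+\dim G<N,$$
*then $\overline{\operatorname{Orb}(\mathbf T,S)}$ is null.*

*Proof.* The set $Z=\{(t,e^{t\cdot X}x):t\in\mathbb R^p,\ x\in S\}$ is definable and has dimension at most $p+\dim S$. By Lemma 6, $\dim Z_\infty\le\dim S+p-1$. By Lemma 2,
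$$\overline{\operatorname{Orb}(\mathbf T,S)}\subset\operatorname{Orb}(\mathbf T,\overline S)\cup GZ_\infty .$$
The first set on the right is null because $\dim\overline S<N$. The second is a finite union of $C^1$ images of manifolds of dimension at most $\dim G+\dim Z_\infty<N$. So it is null too. ∎

For $p=1$ we have $\dim G=r(T)$, which completes the proof of Theorem A.

**Proof of necessity in Theorem B(1).** Suppose that a commuting $p$-tuple on $\mathbb R^N$ has a supercyclic subspace of dimension $n<N$. Delete its singular members using (1). The remaining tuple has length $p'$ with $1\le p'\le p$. Proposition 7 and Lemma 1 give
$$N\le n+p'-1+\lfloor N/2\rfloor .$$
Hence $n+p\ge\lceil N/2\rceil+1$. ∎

### The complex case

Counting real dimensions does not give the sharp bound over $\mathbb C$. We count the dimension of the logarithms of the moduli of the coordinates instead.

**Lemma 8.** *Let $1\le n<N$, and let $\Omega\subset\operatorname{Gr}_n(\mathbb C^N)$ be definable, of real dimension $d$. Suppose that for every $u\in\mathbb R^N$ there are $W\in\Omega$ and $x\in W$ with $|x_j|=e^{u_j}$ for all $j$. Then $N\le n+d$.*

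*Proof.* Let $I\subset\{1,\dots,N\}$ have $n$ elements. Let $\Omega_I$ be the set of $W\in\Omega$ whose Plücker coordinate $\Delta_I(W)$ is nonzero. Each $W\in\Omega_I$ is given by equations
$$x_j=\sum_{i\in I}a^I_{ji}(W)\,x_i\qquad(j\notin I).$$
The coefficients are semialgebraic functions of $W$. By Cramer's rule,
$$|a^I_{ji}(W)|=\frac{|\Delta_{(I\setminus\{i\})\cup\{j\}}(W)|}{|\Delta_I(W)|}. \tag{3}$$

For a map $f:I^c\to I$, let $Y_{I,f}$ be the set of $y\in\mathbb R^N$ for which some $W\in\Omega_I$ satisfies
$$a^I_{j,f(j)}(W)\ne0\quad\text{and}\quad y_j=y_{f(j)}+\log|a^I_{j,f(j)}(W)|\qquad\text{for all }j\notin I.$$
This set is the image of a definable subset of $\Omega\times\mathbb R^I$ under a definable map. So the finite union $Y=\bigcup_{I,f}Y_{I,f}$ is definable, and $\dim Y\le n+d$.

*Claim.* For every $u\in\mathbb R^N$ there is $y\in Y$ with $\|y-u\|_\infty\le\log n$.

Choose $W$ and $x$ as in the hypothesis. Choose $I$ to maximize $|\Delta_I(W)|/\prod_{i\in I}|x_i|$. Then $W\in\Omega_I$. By (3) and maximality,
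$$|a^I_{ji}(W)|\,|x_i|\le|x_j|\qquad(i\in I,\ j\notin I).$$
On the other hand, $x_j$ is the sum of the $n$ terms $a^I_{ji}(W)x_i$. So for each $j\notin I$ there is $f(j)\in I$ with
$$|x_j|/n\le|a^I_{j,f(j)}(W)|\,|x_{f(j)}|\le|x_j| .$$
Put $y_i=u_i$ for $i\in I$, and $y_j=u_{f(j)}+\log|a^I_{j,f(j)}(W)|$ for $j\notin I$. Then $y\in Y_{I,f}$ and $\|y-u\|_\infty\le\log n$. This proves the claim.

Now let $Z=\{(s,y/s):s\ge1,\ y\in Y\}$. This set is definable, and $\dim Z\le n+d+1$. For any $u\in\mathbb R^N$, applying the claim to $ku$ gives $y^{(k)}\in Y$ with $y^{(k)}/k\to u$. Thus $Z_\infty=\mathbb R^N$, and Lemma 6 gives $N\le n+d$. ∎

**Proof of necessity in Theorem B(2).** Let $M$ be a supercyclic subspace of complex dimension $n<N$ for a commuting $p$-tuple on $\mathbb C^N$. As in the real case, we may assume that the tuple is invertible. Choose coordinates in which the $K_i$ are diagonal. Then $G$ lies in the diagonal torus $\mathbb T^N$.

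Apply Lemma 6 to the graph of the definable map $t\mapsto e^{t\cdot X}M$ from $\mathbb R^p$ to $\operatorname{Gr}_n(\mathbb C^N)$. It shows that the set $\Omega$ of all subsequential limits of $e^{t\cdot X}M$ as $|t|\to\infty$ is compact and definable, with $\dim\Omega\le p-1$.

By compactness of $G$ and $\Omega$, the set
$$E=\{gx:g\in G,\ W\in\Omega,\ x\in W\}$$
is closed. Lemma 2 and compactness of the Grassmannian give
$$\mathbb C^N=\overline{\operatorname{Orb}(\mathbf T,M)}\subset\operatorname{Orb}(\mathbf T,M)\cup E .$$
So $\mathbb C^N\setminus E$ is open and null, and hence empty.

Elements of $G$ preserve the moduli of the coordinates. Therefore $\Omega$ satisfies the hypothesis of Lemma 8, and $N\le n+p-1$. ∎

## 5. The bounds for tuples are attained

The following lemma is well known; see [AbM, Section 4] or [S2].

**Lemma 9.** *The group $\mathbb R^d\times(\mathbb R/\mathbb Z)^s$ has a dense subsemigroup with $d+1$ generators. For $d\ge1$, no subsemigroup of $\mathbb R^d$ with at most $d$ generators is dense.*

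*Proof.* Choose $a\in\mathbb R^{d+s}$ with positive entries such that $1,a_1,\dots,a_{d+s}$ are linearly independent over $\mathbb Q$. Given $v\in\mathbb R^{d+s}$ and $\varepsilon>0$, Kronecker's theorem provides arbitrarily large $k\in\mathbb N$ and vectors $m\in\mathbb Z^{d+s}$ with $|ka-m-v|<\varepsilon$. For large $k$, all the $m_i$ are positive. So the images of $a,-e_1,\dots,-e_d$ generate a dense subsemigroup.

For the second assertion, at most $d$ vectors in $\mathbb R^d$ either lie in a hyperplane or generate a lattice. ∎

**Proof of sufficiency in Theorem B.** Put $q=\lceil N/2\rceil$ in the real case and $q=N$ in the complex case. We may enlarge a supercyclic subspace, and we may append identity operators to a tuple. So it suffices to treat $1\le p\le q$ and $n=q-p+1$.

*Real case.* Put $s=\lfloor N/2\rfloor$. Identify $\mathbb R^N$ with $\mathbb C^s$ if $N$ is even, and with $\mathbb C^s\times\mathbb R$ if $N$ is odd. There are $q$ coordinates in either case, and $p-1\le s$. Let $H$ be the group of diagonal maps that

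* multiply the first $p-1$ coordinates by arbitrary nonzero complex numbers,
* multiply the other complex coordinates by arbitrary elements of $\mathbb T$, and
* fix the real coordinate, if there is one.

Then $H\cong\mathbb R^{p-1}\times\mathbb T^s$. By Lemma 9, some $T_1,\dots,T_p\in H$ generate a dense subsemigroup of $H$. Let
$$M=\{x\in\mathbb R^q:x_j=x_q\text{ for }1\le j<p\}.$$
This subspace has real dimension $q-p+1$. The set $HM$ contains every vector whose $q$ coordinates are all nonzero. Since $HM\subset\overline{\operatorname{Orb}(\mathbf T,M)}$, the subspace $M$ is supercyclic.

*Complex case.* Let $H=(\mathbb C\setminus\{0\})^{p-1}\cong\mathbb R^{p-1}\times\mathbb T^{p-1}$ act on the first $p-1$ coordinates of $\mathbb C^N$. Let
$$M=\{x\in\mathbb C^N:x_j=x_N\text{ for }1\le j<p\}.$$
This subspace has complex dimension $N-p+1$, and $HM$ contains every vector with all coordinates nonzero. Lemma 9 again provides the required $p$-tuple. ∎

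All the tuples constructed here are invertible.

## 6. Dense orbits in Grassmannians

In this section, matrices are written in blocks with respect to $\mathbb K^N=\mathbb K^n\oplus\mathbb K^m$, where $m=N-n$.

**Lemma 10.** *Let $n,m\ge2$. Let $\mathcal A$ be a $\mathbb K$-linear space of commuting $N\times N$ matrices that contains $I$. Suppose that every $B\in\mathbb K^{m\times n}$ is the lower left block of some element of $\mathcal A$. Then, after conjugation by a matrix preserving $\mathbb K^n\oplus0$,*
$$\mathcal A=\left\{\begin{pmatrix}\lambda I_n&0\\B&\lambda I_m\end{pmatrix}:\lambda\in\mathbb K,\ B\in\mathbb K^{m\times n}\right\}.$$

*Proof.* Choose a linear map
$$B\mapsto a(B)=\begin{pmatrix}P(B)&R(B)\\B&Q(B)\end{pmatrix}\in\mathcal A .$$

*Step 1: normalizing traces.* By subtracting $N^{-1}\operatorname{tr}a(B)\cdot I$, we may assume that $\operatorname{tr}P(B)+\operatorname{tr}Q(B)=0$. Choose $U\in\mathbb K^{n\times m}$ with $\operatorname{tr}(UB)=-\operatorname{tr}P(B)$ for all $B$. Conjugation by $\begin{pmatrix}I&U\\0&I\end{pmatrix}$ leaves the lower left block unchanged. It replaces $P(B)$ by $P(B)+UB$ and $Q(B)$ by $Q(B)-BU$. So we may assume that
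$$\operatorname{tr}P(B)=\operatorname{tr}Q(B)=0\quad\text{for all }B.$$

*Step 2: $P=0$.* The lower left block of $a(B)a(C)=a(C)a(B)$ gives
$$BP(C)-Q(C)B=CP(B)-Q(B)C. \tag{4}$$
Let $u,v$ range over $\{1,\dots,m\}$, and let $i,j,k$ range over $\{1,\dots,n\}$. Write $E_{ui}$ for the matrix units, and put $P^{ui}=P(E_{ui})$ and $Q^{ui}=Q(E_{ui})$.

Set $B=E_{ui}$ and $C=E_{vj}$ in (4). Take the $(u,k)$ entry and sum over $u$. Since $\operatorname{tr}Q^{vj}=0$, we obtain
$$mP^{vj}_{ik}=P^{vi}_{jk}-\delta_{jk}D_{vi},\qquad\text{where }D_{vi}=\sum_uQ^{ui}_{uv}. \tag{5}$$
Setting $k=i$ in (5) and summing over $i$ gives
$$\sum_iP^{vi}_{ji}=D_{vj}.$$
Setting $k=j$ in (5) and summing over $j$ gives
$$m\sum_jP^{vj}_{ij}=-nD_{vi}.$$
Together these imply $(m+n)D_{vi}=0$. So (5) reads $mP^{vj}_{ik}=P^{vi}_{jk}$. Applying this twice gives $(m^2-1)P^{vj}_{ik}=0$. Since $m\ge2$, we conclude that $P=0$.

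*Step 3: $Q=R=0$.* Equation (4) and the upper left block of $a(B)a(C)=a(C)a(B)$ now give
$$F(B)C=F(C)B\qquad\text{for both }F=Q\text{ and }F=R .$$
Given $u,v,i$, choose $j\ne i$, which is possible because $n\ge2$. Take $B=E_{ui}$ and $C=E_{vj}$. Column $j$ of the left side is column $v$ of $F(E_{ui})$. Column $j$ of the right side is zero. Hence $F=0$.

*Step 4: conclusion.* We have shown that $\mathcal A$ contains every matrix $\begin{pmatrix}0&0\\B&0\end{pmatrix}$. A matrix $\begin{pmatrix}P_0&R_0\\B_0&Q_0\end{pmatrix}$ commuting with all of these satisfies $R_0B=0$ and $Q_0B=BP_0$ for all $B$. This forces $R_0=0$, $P_0=\lambda I_n$ and $Q_0=\lambda I_m$ for some $\lambda$. ∎

**Proof of Theorem C.** First let $2\le n\le N-2$. Suppose that $\mathbf T$ is strongly $n$-supercyclic, with subspace $M=\mathbb K^n\oplus0$.

Let $\mathcal A$ be the unital $\mathbb K$-algebra generated by $\mathbf T$. Its invertible elements form a Lie group $\mathcal A^\times$, which is an open semialgebraic subset of $\mathcal A$. Each $n$-plane $\mathbf T^\alpha M$ is the limit of $(\mathbf T^\alpha+\varepsilon I)M$ as $\varepsilon\to0$, and $\mathbf T^\alpha+\varepsilon I$ is invertible for small $\varepsilon\neq0$. So the orbit map
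$$\mathcal A^\times\to\operatorname{Gr}_n(V),\qquad a\mapsto aM,$$
has dense image.

This image is semialgebraic, so it has nonempty interior. The orbit map has constant rank by equivariance. By Sard's theorem it is therefore a submersion. Its differential at $I$ sends $a\in\mathcal A$ to the lower left block of $a$. Thus Lemma 10 applies to $\mathcal A$.

After a change of basis preserving $M$, we have
$$T_i=\lambda_iI+\begin{pmatrix}0&0\\B_i'&0\end{pmatrix}.$$
Here $\lambda_i\ne0$, since otherwise $T_i^2M=0$. So $T_i$ has the form stated in the theorem, with $B_i=B_i'/\lambda_i$.

For any tuple of that form, $\mathbf T^\alpha M$ is the graph of $\sum\alpha_iB_i$. The map taking a matrix to its graph is a homeomorphism from $\mathbb K^{m\times n}$ onto a dense open subset of $\operatorname{Gr}_n(V)$. So the orbit of $M$ is dense in $\operatorname{Gr}_n(V)$ exactly when the $B_i$ generate a dense additive semigroup. This proves both directions of the classification. By Lemma 9, the least possible length is $\dim_{\mathbb R}\mathbb K^{m\times n}+1$, as stated in the table.

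Now let $n\in\{1,N-1\}$. The $n$-planes contained in a fixed proper subspace form a closed nowhere dense subset of $\operatorname{Gr}_n(V)$. So, as in (1), we may delete the singular members of a strongly $n$-supercyclic tuple.

For invertible tuples, strong $1$-supercyclicity is the same as $1$-supercyclicity. Theorem B and the invertible examples of Section 5 give the stated values for $n=1$. Finally, taking annihilators is a homeomorphism $\operatorname{Gr}_{N-1}(V)\to\operatorname{Gr}_1(V^*)$. It carries the action of $T_i$ to the action of its inverse transpose. So the values for $n=N-1$ are the same. ∎
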